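\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\BHT}{\mathrm{BHT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Endpoint losses for the bilinear Hilbert transform]{A squared double logarithm at the endpoint for the bilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the loss in endpoint estimates for the bilinear Hilbert transform $\BHT$ when an input is close to $L^1$. Our main result is that for every small $a>0$ there are sets $F_1,F_2\subset[0,1]$ with $|F_1|\le a$ such that
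\[
|\BHT(\one_{F_1},\one_{F_2})|> c\,a\,\Big(\log\log\frac1a\Big)^2
\]
on a set of measure at least $c$. Hence the logarithm in the $L^1\times L^2$ estimate of Di Plinio and Thiele cannot be reduced to a double logarithm, or to any power of it smaller than $2$. We deduce that the principal value need not exist in measure on $L(\log\log L)^s\times L^\infty$ when $s<2$. We also show that the norm of $\BHT$ on $L^{p_1}\times L^{p_2}$ is at least $c\,p_1'p_2'$ for $1<p_1,p_2\le2$. Matching upper bounds are not proved here.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Hilbert transform maps $L^1$ into weak $L^1$, with no loss at the end of its $L^p$ range. For the bilinear Hilbert transform
\[
\BHT(f_1,f_2)(x)=\mathrm{p.v.}\int_\R f_1(x-t)f_2(x+t)\frac{\dd t}{t}
\]
there is a loss, and this article is about its size.

Lacey and Thiele \cite{LT1,LT2} proved the estimate
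\begin{equation}\label{strong}
\|\BHT(f_1,f_2)\|_p\le C_{p_1,p_2}\|f_1\|_{p_1}\|f_2\|_{p_2},\qquad \frac1p=\frac1{p_1}+\frac1{p_2},
\end{equation}
for $1<p_1,p_2\le\infty$ and $\frac23<p<\infty$. In the coordinates $\vec\alpha=(\frac1{p_1},\frac1{p_2},1-\frac1p)$, this range and its dual ranges fill a hexagon. Di Plinio and Thiele \cite{DT}, improving on Bilyk and Grafakos \cite{BG}, studied the boundary of the hexagon. On the side $p=\frac23$ they obtained restricted weak type with a double logarithmic loss \cite[Corollary 4]{DT}. At the corner $(1,\frac12,-\frac12)$ their loss is a single logarithm \cite[Theorem 1]{DT}.

The first of these losses has been removed. Di Plinio \cite{DP} and Hu \cite{Hu} proved weak type on the side $p=\frac23$. Then \eqref{strong} was extended to all $p>\frac12$ by Alves and Grafakos \cite{AG2}, by Cao, Yang, Yuan and Zhao \cite{CYYZ}, and by Lie \cite{Lie}. The corner, however, lies on the edge $\alpha_1=1$, which remains on the boundary of the enlarged range.

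Let $0\le\alpha\le1$. We call a nondecreasing function $\Psi$ an \emph{admissible loss} at $(1,\alpha,-\alpha)$ if the following holds. For all sets $F_1,F_2,F_3$ of finite positive measure and all $|f_j|\le\one_{F_j}$, $j=1,2$, there is $F_3'\subset F_3$ with $|F_3|\le2|F_3'|$ such that
\begin{equation}\label{adm}
|\langle\BHT(f_1,f_2),f_3\rangle|\le|F_1||F_2|^{\alpha}|F_3|^{-\alpha}\,\Psi\Big(\frac{|F_3|}{|F_1|}\Big)\qquad\forall\,|f_3|\le\one_{F_3'}.
\end{equation}
By \cite[Theorem 1]{DT}, $\Psi(t)=C\log(\mathrm e+t)$ is admissible for $\alpha=\frac12$, even with $\|f_2\|_2$ in place of $|F_2|^{1/2}$.

The closest earlier work on lower bounds is that of Alves and Grafakos. They showed that restricted weak type fails at every point of this edge \cite{AG1,AG3}, so $\Psi$ cannot be bounded. The best rate known to us is theirs. It is recorded at $(1,1,-1)$ in \cite[Section 14]{AG2} and amounts to the first power of $\log\log t$. One might therefore hope that the double logarithm of \cite[Corollary 4]{DT} is also the right loss at the corner. Our main theorem rules this out.

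\begin{theorem}\label{main}
There is $0<c<1$ such that for every $0<a<c$ there are measurable sets $F_1,F_2\subset[0,1]$ with $|F_1|\le a$ and
\[
\Big|\Big\{x\in[0,1]:\ |\BHT(\one_{F_1},\one_{F_2})(x)|>c\,a\Big(\log\log\frac1a\Big)^2\Big\}\Big|\ge c .
\]
\end{theorem}

The second input is bounded, so the example applies to the whole edge at once.

\begin{corollary}\label{loss}
Let $0\le\alpha\le1$. Every admissible loss at $(1,\alpha,-\alpha)$ satisfies $\Psi(t)\ge c(\log\log t)^2$ for all large $t$. In particular, the logarithm in \cite[Theorem 1]{DT} cannot be replaced by $o((\log\log t)^2)$.
\end{corollary}

Our second theorem concerns the blow-up of strong-type bounds, which is the subject of \cite[Section 8]{DT}. Let $C_{p_1,p_2}$ be the best constant in \eqref{strong}. For $p<1$, Alves and Grafakos \cite[Theorem 1.1]{AG3} proved $C_{p_1,p_2}\le C\max\{p_1',p_2'\}^M$ with an unspecified absolute exponent $M$. We show that $M\ge2$.

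\begin{theorem}\label{second}
There is $c>0$ such that $C_{p_1,p_2}\ge c\,p_1'p_2'$ for all $1<p_1,p_2\le2$.
\end{theorem}

The statement one would most like to have is that $(\log\log t)^2$ is the exact loss at $(1,\frac12,-\frac12)$. We expect this to be true, but we prove only the lower bound and do not improve the upper bound of \cite{DT}. We also treat only the symmetric transform above, and not general slopes.

The two factors in Theorem \ref{main} have different origins. Let $m\sim\log\log\frac1a$. The first input has a long sequence of rare spikes, and the second changes sign across each spike. On average, a unit of mass in the spikes then contributes about $m$ to the transform. A point which avoids all the spikes meets about $m$ units of mass, so the transform there has size $m^2$. Such points have measure only about $\mathrm e^{-2m}$, but we arrange that the second input is supported on essentially the same set. We can therefore repeat the construction on the complement $\mathrm e^{3m}$ times, at scales that depend on the position.

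Several ingredients are borrowed. Aligning the signs of many point masses goes back to Kolmogorov \cite{Kol}. Passing to a torus by lacunary frequencies is a device of Bourgain \cite{Bou}. A recursion which enlarges the set of large values step by step appears in \cite{AB,AG1}.

\subsection*{Outline of the article}
Section \ref{s:tori} transfers lower bounds from tori to the line. Section \ref{s:block} constructs the sign function. Theorems \ref{main} and \ref{second} and Corollary \ref{loss} are proved in Section \ref{s:proofs}. Section \ref{s:cor} contains consequences for weak-type norms and Orlicz spaces.

\subsection*{Notational remarks}
We write $\T=\R/\Z$ and $e_n(x)=\mathrm e^{2\pi i n\cdot x}$. Tori carry their Haar probability measure. A function is \emph{Riemann integrable} if it is bounded, Borel, and continuous almost everywhere. The constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, are absolute and may change from line to line. From time-frequency analysis we need only the following fact \cite{LT2,Lac}: for $f_1,f_2\in L^2(\R)$ the principal value exists almost everywhere, and
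\begin{equation}\label{LT}
\|\BHT(f_1,f_2)\|_1\lesssim\|f_1\|_2\|f_2\|_2 .
\end{equation}

\section{The bilinear Hilbert transform on tori}\label{s:tori}

For functions $f,g$ on $\T$ put
\begin{align*}
H(f,g)(x)&=\mathrm{p.v.}\int_\T f(x-t)g(x+t)\,\pi\cot(\pi t)\dd t,\\
f\star g(x)&=\int_\T f(x-t)g(x+t)\dd t .
\end{align*}
Then $H(f,g)=-H(g,f)$ and $f\star1=1\star f=\int f$. Since $\pi\cot(\pi t)-1/t$ is bounded for $|t|\le\frac34$, estimate \eqref{LT} also holds for $H$.

For $F,G\in L^2(\T^d)$ and $1\le k\le d$, define
\[
B_k(F,G)(x)=\int_{\T^{d-k}}H\big(F(x_{<k},\cdot,x_{>k}-s),\,G(x_{<k},\cdot,x_{>k}+s)\big)(x_k)\dd s .
\]
Thus $B_k$ acts as the pointwise product in the variables before $x_k$, as $H$ in $x_k$, and as $\star$ in the variables after $x_k$. By Fubini's theorem and Cauchy--Schwarz, $\|B_k(F,G)\|_1\lesssim\|F\|_2\|G\|_2$. For $\eps\in\{-1,0,1\}^d$ put $B_\eps=\sum_k\eps_kB_k$.

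\begin{lemma}\label{transfer}
Let $F,G$ be Riemann integrable on $\T^d$ and let $\eps\in\{-1,1\}^d$. For a positive integer $Q$ put $\lambda=(\eps_1Q,\dots,\eps_dQ^d)$ and $F^Q(x)=\one_{[0,1]}(x)F(x\lambda)$. As $Q\to\infty$, we have $\|F^Q\|_p\to\|F\|_p$ for $0<p<\infty$. Moreover, the distribution of $\BHT(F^Q,G^Q)$ on $[0,1]$ converges weakly to that of $B_\eps(F,G)$ on $\T^d$.
\end{lemma}

\begin{proof}
Fix $n\in\Z^d\setminus\{0\}$, and let $k$ be its last nonzero index. The integer $n\cdot\lambda$ tends to infinity in modulus and eventually has the sign of $\eps_kn_k$. By Weyl's criterion,
\begin{equation}\label{weyl}
\int_0^1\Phi(x\lambda)\dd x\to\int_{\T^d}\Phi\qquad\text{for every Riemann integrable }\Phi .
\end{equation}
This gives the first assertion.

For $0<x<1$ we have
\[
\BHT(e_n^Q,e_{n'}^Q)(x)=e_{n+n'}(x\lambda)\ \mathrm{p.v.}\int_{|t|\le\min\{x,1-x\}}\mathrm e^{2\pi i(n'-n)\cdot\lambda t}\frac{\dd t}t .
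\]
The last integral is uniformly bounded and vanishes if $n=n'$. Otherwise it tends to $i\pi\eps_k\sgn(n_k'-n_k)$, where $k$ is the last index at which $n$ and $n'$ differ. These values are exactly the multiplier of $B_\eps$. Hence, for trigonometric polynomials $F,G$,
\[
\BHT(F^Q,G^Q)-B_\eps(F,G)^Q\to0\quad\text{in }L^1[0,1].
\]
By \eqref{weyl}, for every bounded Lipschitz function $\psi$,
\begin{equation}\label{lip}
\int_0^1\psi\big(\BHT(F^Q,G^Q)\big)\to\int_{\T^d}\psi\big(B_\eps(F,G)\big).
\end{equation}
For general $F,G$, choose trigonometric polynomials $F_0,G_0$ close to them in $L^2$. By \eqref{weyl}, $\|F^Q-F_0^Q\|_2\to\|F-F_0\|_2$, and likewise for $G$. Estimate \eqref{LT} and its analogue for $B_\eps$ now extend \eqref{lip} to $F,G$.
\end{proof}

The next lemma reduces Theorem \ref{main} to a construction on a torus. It also allows us to omit any of the operators $B_k$.

\begin{lemma}\label{sets}
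Let $F,G$ be Riemann integrable on $\T^d$, with $0\le F\le A$, $\int F=1$ and $-1\le G\le1$. Let $\eps\in\{-1,0,1\}^d$ and suppose that $|\{|B_\eps(F,G)|>X\}|\ge\beta>0$. Then for each $0<a\le1/A$ there are $F_1,F_2\subset[0,1]$ with $|F_1|\le a$ and
\[
\big|\{x\in[0,1]:|\BHT(\one_{F_1},\one_{F_2})(x)|>aX/4\}\big|\ge\beta/5 .
\]
\end{lemma}

\begin{proof}
For $G'$ equal to the positive or the negative part of $G$, we have $|\{|B_\eps(F,G')|>X/2\}|\ge\beta/2$. Append two last variables $z,z'\in[0,1)$ and put
\[
\widetilde F=\one_{\{z<aF/2\}},\qquad\widetilde G=\one_{\{z'<G'\}} .
\]
These functions are Riemann integrable, and $B_k(\widetilde F,\widetilde G)=\frac a2B_k(F,G')$ for $k\le d$.

Extend $\eps$ by two zeros, and let $\eps^\pm$ be obtained by replacing every zero entry by $\pm1$. Since $2B_\eps=B_{\eps^+}+B_{\eps^-}$, one of the two choices satisfies $|\{|B_{\eps^\pm}(\widetilde F,\widetilde G)|>aX/4\}|\ge\beta/4$. Apply Lemma \ref{transfer} with this choice. The functions $\widetilde F^Q,\widetilde G^Q$ are indicators, and $\|\widetilde F^Q\|_1\to a/2$, so any large $Q$ will do.
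\end{proof}

We shall dispose of unwanted terms by choosing signs at random.

\begin{lemma}\label{chaos}
Let $P$ be a real multilinear polynomial of degree at most $3$ in independent random signs, and let $b$ be one of its coefficients. Then $|P|\ge|b|/2$ with probability at least $2^{-11}$.
\end{lemma}

\begin{proof}
We have $\E P^2\ge b^2$. Bonami's inequality \cite{Bon} gives $\E P^4\le9^3(\E P^2)^2$. By the Paley--Zygmund inequality, $P^2\ge\frac14\E P^2$ with probability at least $\frac9{16}9^{-3}>2^{-11}$.
\end{proof}

\section{A sign function with almost invariant support}\label{s:block}

Testing $\gamma$ against a point mass at the origin produces $\gamma(2x)$, whereas the pointwise product involves $\gamma(x)$. We need these two functions to have nearly the same zero set. We therefore place the spikes on a Rokhlin tower of height $m$ for the doubling map.

\begin{proposition}\label{block}
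For every large integer $m$ there exist
\begin{itemize}
\item[$\cdot$] a number $2^{-Cm}\le\rho\le2^{-m}$ such that $1/\rho$ is an integer,
\item[$\cdot$] a step function $\gamma:\T\to\{-1,0,1\}$ whose zero set $E$ has measure $2m\rho$,
\item[$\cdot$] a step function $0\le\mu\le2^{Cm}$ on $\T$ with $\int\mu=1$,
\item[$\cdot$] a set $V\subset\T\setminus E$ with $|\T\setminus(E\cup V)|\le4\rho$,
\end{itemize}
such that
\begin{equation}\label{future}
\mu\star\gamma(x)=\gamma(2x)\ne0\qquad\forall x\in V,
\end{equation}
and such that $\xi(x):=\gamma(2x)H(\one_E,\gamma)(x)$ satisfies
\begin{equation}\label{moments}
\int_V\xi\ge m^2\rho,\qquad\int_V\xi^2\le Cm^2\rho .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $n=Km$, where $K$ is an absolute integer chosen at the end of the proof. Until then, no implicit constant depends on $K$. Put $\delta=2^{-m-2}$ and $\rho=2^{-n}\delta$.

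For $i\ge0$ let $s_i(x)\in[-\frac12,\frac12)$ be the representative of $2^ix-\frac12$. It is uniformly distributed, and $s_i(2x)=s_{i+1}(x)$. Set
\[
N_i=\{|s_i|<\delta\},\qquad E_i=\{|s_i|<\rho\}.
\]
If $x\in N_i$ and $i<i'\le m$, then $2^{i'}x$ is within $2^m\delta=\frac14$ of $0$, so $x\notin N_{i'}$. Thus $N_0,\dots,N_m$ are disjoint. Define
\[
\Gamma(s)=\begin{cases}1&s\ge\rho,\\0&|s|<\rho,\\(-1)^{\lfloor\log_2|s|\rfloor}&s\le-\rho,\end{cases}
\]
so that
\begin{equation}\label{cocycle}
\Gamma(s)\Gamma(2s)=\sgn s\qquad\text{for }|s|\ge\rho .
\end{equation}
Let $\gamma=\Gamma(s_i)$ on $N_i$ for $0\le i<m$, and let $\gamma=1$ elsewhere. The zero set of $\gamma$ is $E=E_0\cup\dots\cup E_{m-1}$, and that of $\gamma(2\,\cdot)$ is $E_1\cup\dots\cup E_m$.

The function $\gamma$ has at most $J=2^m(n+2)$ jumps. Let $\kappa=\rho/J$ and $\mu=(2\kappa)^{-1}\one_{(-\kappa,\kappa)}$. Then
\[
\mu\star\gamma(x)=\int\mu(u)\gamma(2x-u)\dd u .
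\]
This equals $\gamma(2x)$ unless $2x$ is within $\kappa$ of a jump, which happens on a set of measure at most $2\rho$. Let $V$ be obtained by removing this set and $E_m$ from $\T\setminus E$. Then \eqref{future} holds, and $|\T\setminus(E\cup V)|\le4\rho$.

\emph{The contribution of one level.} Let $0\le i<m$ and suppose that $s=s_i(x)$ satisfies $|s|>\rho$. Write $x=x_0+2^{-i}s$, where $x_0$ is the center of a component of $E_i$. We have
\[
H(\one_{E_i},\gamma)(x)=\int_{E_i}\gamma(2x-u)\,\pi\cot(\pi(x-u))\dd u .
\]
The components of $E_i$ have length $2^{1-i}\rho$ and spacing $2^{-i}$. Summing a harmonic series shows that those not centered at $x_0$ contribute $O(m\rho)$. In the remaining component we substitute $u=x_0+2^{-i}v$. This gives
\begin{equation}\label{hi}
H(\one_{E_i},\gamma)(x)=h_i(x)+O(m\rho),\qquad h_i(x):=\int_{-\rho}^{\rho}\frac{\gamma(x_0+2^{-i}(2s-v))}{s-v}\dd v .
\end{equation}
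Moreover,
\[
|h_i(x)|\le\ell(s):=\log\frac{|s|+\rho}{|s|-\rho},\qquad\int_{|s|>\rho}\ell(s)^2\dd s\lesssim\rho .
\]
Hence $\|\xi\|_{L^2(V)}\lesssim m\rho^{1/2}+m^2\rho\lesssim m\rho^{1/2}$, which is the second part of \eqref{moments}.

\emph{The mean.} Let $Z$ be the set of $s$ with $2\rho\le|s|\le\delta/4$ such that $2|s|$ is at distance greater than $\rho$ from every power of $2$. For $|s|\ge2\rho$ we have $2\rho/|s|\le\ell(s)\le3\rho/|s|$. Consequently,
\begin{equation}\label{Z}
\int_Z\ell\ge2n\rho-C\rho,\qquad\int_{\{\rho<|s|\le1/2\}\setminus Z}\ell\lesssim m\rho .
\end{equation}
Indeed, the range $2\rho\le|s|\le\delta/4$ contributes at least $4\rho\log(\delta/8\rho)\ge2n\rho$. The range $\rho<|s|<2\rho$ contributes $O(\rho)$, and the range $\delta/4<|s|\le\frac12$ contributes $O(m\rho)$. The values of $s$ excluded because of the power $2^{-j}\ge3\rho$ contribute $O(\rho^22^j)$, and these terms sum to $O(\rho)$.

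Suppose that $1\le i<m$ and $s=s_i(x)\in Z$. Then $\gamma(2x)=\Gamma(s)$, and the numerator in \eqref{hi} equals $\Gamma(2s-v)=\Gamma(2s)$. By \eqref{cocycle},
\[
\gamma(2x)h_i(x)=\sgn(s)\int_{-\rho}^\rho\frac{\dd v}{s-v}=\ell(s).
\]
So \eqref{Z} shows that the integral of $\gamma(2x)h_i(x)$ over $\T\setminus E_i$ is at least $2n\rho-Cm\rho$. For $i=0$ the same integral is $O(n\rho)$.

Since $|\T\setminus V|\lesssim m\rho$, Cauchy--Schwarz shows that restricting any of these integrals to $V$ changes it by $O(m^{1/2}\rho)$. Summing over $i$ and using \eqref{hi}, we obtain
\[
\int_V\xi\ge2(m-1)n\rho-C_1(m^2+n)\rho
\]
with an absolute constant $C_1$. Fix $K\ge C_1+1$. For $m\ge C_1+2$, the right side is at least $(K-C_1)m^2\rho\ge m^2\rho$.
\end{proof}

From now on we write $R=1/\rho$ and $\tau=(1-|E|)^R$. Thus $\tau$ is the probability that $R$ independent points all avoid $E$.

\begin{lemma}\label{lln}
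For large $m$ we have $\tau\ge\mathrm e^{-3m}$, and the set
\[
W=\Big\{(x_1,\dots,x_R)\in V^R:\ \sum_{r=1}^R\xi(x_r)\ge\frac{m^2}2\Big\}
\]
has measure at least $c\tau$.
\end{lemma}

\begin{proof}
We use $1-t\ge\mathrm e^{-3t/2}$ for $0\le t\le\frac13$. This gives $\tau\ge\mathrm e^{-3m}$. Since $|V|\ge(1-|E|)(1-6\rho)$, it also gives $|V|^R\ge\mathrm e^{-9}\tau$. For the uniform distribution on $V^R$, \eqref{moments} shows that $\sum_r\xi(x_r)$ has mean at least $m^2$ and variance $O(m^2)$. By Chebyshev's inequality, $|W|\ge\frac12|V|^R$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{main}}
Fix a large $m$, keep the notation of Section \ref{s:block}, and put $D=\lceil\mathrm e^{3m}\rceil$.

\subsubsection*{The variables}
We consider words $w$ of length $0\le|w|\le D$ in the letters $1,\dots,R$. We write $wr$ for $w$ followed by the letter $r$, and $v\preceq w$ if $v$ is an initial segment of $w$.

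Our torus has one variable $y_v$ for each nonempty word $v$. These come in dictionary order: a word precedes its extensions, and all extensions of $wr$ precede $w(r+1)$. They are followed by variables $\theta_0,\dots,\theta_{D-1}$. We write $B_v$ for the operator attached to $y_v$.

For $|w|<D$ and $1\le r\le R$ put
\begin{gather*}
\chi_{wr}=\one_E(y_{wr})\prod_{r'<r}\one_{\T\setminus E}(y_{wr'}),\qquad
\nu_{wr}=\prod_{r'>r}\mu(y_{wr'}),\\
\sigma_{wr}=\prod_{r'<r}\gamma(y_{wr'})\gamma(2y_{wr'}).
\end{gather*}
Let $\Omega_\emptyset$ be the whole torus and let $\Omega_{wr}=\Omega_w\cap\{\chi_{wr}=1\}$. The set $\Omega_w$ depends only on $y_w$ and earlier variables. The sets attached to words of a given length are disjoint, and
\begin{equation}\label{levels}
\sum_{|w|=j}|\Omega_w|=(1-\tau)^j .
\end{equation}
The \emph{terminal sets} $\Omega_w\setminus\bigcup_r\Omega_{wr}$, $|w|<D$, are pairwise disjoint.

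\subsubsection*{The functions}
Let $\omega_v$, for $v\neq\emptyset$, and $\omega_w'$, for $|w|<D$, be independent random signs. Put $\Pi_w=1$ if $|w|=D$. For $|w|<D$, define recursively
\[
\Pi_w=\prod_{r=1}^R\one_{\T\setminus E}(y_{wr})+\sum_{r=1}^R\chi_{wr}\,\nu_{wr}\big(1+\omega_{wr}\sigma_{wr}\cos2\pi\theta_{|w|}\big)\Pi_{wr}.
\]
The function $\Pi_w$ depends only on the $y_v$ with $v$ a proper extension of $w$, and on the $\theta_j$ with $j\ge|w|$. By downward induction, $\Pi_w\ge0$ and $\int\Pi_w=1$.

Let $F=\Pi_\emptyset$. At each point only one summand in the recursion is nonzero, so
\begin{equation}\label{height}
0\le F\le\big(2\cdot2^{CmR}\big)^D\le\exp(\mathrm e^{C_2m}),\qquad\int F=1,
\end{equation}
with an absolute constant $C_2$. The second function is
\[
G=\sum_{|w|<D}\omega_w'\,G_w\cos2\pi\theta_{|w|},\qquad G_w=\one_{\Omega_w}\prod_{r=1}^R\gamma(y_{wr}).
\]
Since $G_w$ is supported on the terminal set of $w$, we have $|G|\le1$. Both $F$ and $G$ are Riemann integrable.

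\subsubsection*{Dependence on the signs}
We shall estimate
\[
P=\sum_{v\ne\emptyset}\omega_vB_v(F,G).
\]
This is $B_\eps(F,G)$, with $\eps$ equal to $\omega_v$ at $y_v$ and to $0$ at each $\theta_j$.

The function $F$ is affine in each of the cosines $\cos2\pi\theta_j$, and each $B_v$ acts as $\star$ in every $\theta_j$. We have
\[
\cos(2\pi\,\cdot)\star\cos(2\pi\,\cdot)=\tfrac12\cos(4\pi\,\cdot),\qquad\cos(2\pi\,\cdot)\star1=1\star\cos(2\pi\,\cdot)=0 .
\]
Therefore the summand of $G$ indexed by $w$ interacts only with the term of $F$ that contains $\cos2\pi\theta_{|w|}$ and no other cosine. That term is
\[
\cos2\pi\theta_{|w|}\sum_{|u|=|w|+1}\omega_uF_u,\qquad F_u=\one_{\Omega_u}\,\sigma_u\,\Pi_u^0\prod_{\emptyset\ne v\preceq u}\nu_v .
\]
Here $\Pi_u^0$ is $\Pi_u$ with all cosines replaced by $0$. It has mean one and does not depend on the signs. It follows that
\[
P=\frac12\sum_{|w|<D}\ \sum_{v\neq\emptyset}\ \sum_{|u|=|w|+1}\omega_w'\,\omega_v\,\omega_u\cos(4\pi\theta_{|w|})\,B_v(F_u,G_w).
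\]
At almost every point of the torus, this is a real polynomial of degree at most $3$ in the signs. After reducing by $\omega_v^2=1$, the coefficient of the monomial $\omega_w'$ is
\begin{equation}\label{bw}
b_w=\frac12\cos(4\pi\theta_{|w|})\sum_{|u|=|w|+1}B_u(F_u,G_w).
\end{equation}

\subsubsection*{The main coefficient}
Write $u=w'r$ in \eqref{bw}. In $B_u(F_u,G_w)$, the arguments of the two functions share all variables preceding $y_u$. These variables determine membership of $\Omega_{w'}$. Since $F_u$ is supported in $\Omega_{w'}$ and $G_w$ in $\Omega_w$, the term vanishes unless $w'=w$.

Now let $u=wr$, and evaluate at a point of $\Omega_w$. Consider the factors $\Pi_{wr}^0$ and $\nu_v$, $\emptyset\ne v\preceq w$, of $F_{wr}$. They depend on disjoint sets of variables. All of these variables come after $y_{wr}$, and none occurs in $G_w$ or in another factor of $F_{wr}$. Each of these factors is thus replaced by its mean, which is $1$.

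What remains is a tensor product in $y_{w1},\dots,y_{wR}$. Using $\gamma^2=\one_{\T\setminus E}$, we find
\[
B_{wr}(F_{wr},G_w)=\prod_{r'<r}\one_{\T\setminus E}(y_{wr'})\gamma(2y_{wr'})\cdot H(\one_E,\gamma)(y_{wr})\cdot\prod_{r'>r}\mu\star\gamma(y_{wr'}).
\]
If all of $y_{w1},\dots,y_{wR}$ lie in $V$, then by \eqref{future} this equals
\[
\xi(y_{wr})\prod_{r'=1}^R\gamma(2y_{wr'}).
\]
The last product is a sign which does not depend on $r$. Consequently $|b_w|\ge m^2/8$ almost everywhere on
\[
S_w=\Omega_w\cap\{(y_{w1},\dots,y_{wR})\in W\}\cap\{|\cos4\pi\theta_{|w|}|\ge\tfrac12\}.
\]

\subsubsection*{Conclusion}
The three conditions defining $S_w$ involve different variables, so $|S_w|\ge c\tau|\Omega_w|$ by Lemma \ref{lln}. Each $S_w$ lies in the terminal set of $w$, so these sets are disjoint. By \eqref{levels} and $\tau D\ge1$,
\[
\Big|\bigcup_{|w|<D}S_w\Big|\ge c\tau\sum_{j<D}(1-\tau)^j=c\big(1-(1-\tau)^D\big)\ge\frac c2 .
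\]
Apply Lemma \ref{chaos} at each point of this union. By Fubini's theorem, some choice of signs satisfies
\[
|\{|P|>m^2/20\}|\ge c .
\]
Given a small $a$, take $m=\lfloor C_2^{-1}\log\log\frac1a\rfloor$. Then $F\le1/a$ by \eqref{height}, and Lemma \ref{sets} completes the proof.\qed

\subsection{Proof of Corollary \ref{loss}}
Let $a=1/t$, and let $f_1,f_2$ be the indicators given by Theorem \ref{main}. In \eqref{adm}, take for $F_1$ a set of measure exactly $a$ containing the support of $f_1$, and take $F_2=[0,1]$. Let $F_3$ be the level set in Theorem \ref{main}, so that $c\le|F_3|\le1$. For any $F_3'$ as in the definition, choose $f_3=\one_{F_3'}\sgn\BHT(f_1,f_2)$. Then
\[
\tfrac12c^2a(\log\log t)^2\le a\,c^{-1}\Psi(t).\qed
\]

\subsection{Proof of Theorem \ref{second}}
By antisymmetry we may assume $p_1\le p_2$. Put
\[
N=\lfloor p_1'\rfloor,\qquad n=\lfloor p_2'\rfloor,\qquad J=\lfloor N/n\rfloor,
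\]
so that $2\le n\le N$ and $Jn\ge N/2$. Note that $\frac12<p\le1$.

We now use words in the letters $1,2$. The torus has variables $y_w$, $|w|<N$, in order of increasing length, followed by variables $\theta_w$, $|w|<N$. Let
\[
I_1=(-\tfrac5{32},-\tfrac3{32}),\qquad I_2=(\tfrac3{32},\tfrac5{32}).
\]
Let $\Omega_\emptyset$ be the whole torus and $\Omega_{wi}=\Omega_w\cap\{y_w\in I_i\}$. Thus $\sum_{|w|=k}|\Omega_w|=8^{-k}$. For $1\le j\le J$ define
\begin{align*}
F&=8^N\sum_{|v|=N}\one_{\Omega_v}\prod_{w:\ w1\preceq v}(1+\cos2\pi\theta_w),\\
G_j&=8^{jn}\sum_{|v|=jn}\one_{\Omega_v}\prod_{\substack{w:\ w2\preceq v\\|w|\ge(j-1)n}}(1+\cos2\pi\theta_w).
\end{align*}
These functions are nonnegative and have mean one. They satisfy $F\le16^N$ and $G_j\le2^n8^{jn}$. Hence $\|F\|_{p_1}\le16$ and $\|G_j\|_{p_2}\le2\cdot8^{jn/p_2'}$. With independent random signs $\omega_j$, put
\[
G=\sum_{j=1}^J\omega_j\,8^{-jn/p_2'}G_j .
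\]
Since $p_2\le2$, we have $\E\|G\|_{p_2}^{p_2}\le2^{p_2}J$.

Let $|w|=k$ with $(j-1)n\le k<jn$. We compute $B_w(F,G_j)$ at a point of $\Omega_w$ with $|y_w|<\frac1{64}$. The points $y_w-t$ and $y_w+t$ must both belong to $I_1\cup I_2$, and their sum is within $\frac1{32}$ of $0$. So one lies in $I_1$ and the other in $I_2$. Among the variables after $y_w$, the two functions can then have only $\theta_w$ in common. Indeed, their continuations lie in different subtrees, and at each proper initial segment of $w$ at most one of them has a cosine. Integrating the other variables gives a factor $8^{k+1}$ for each function. Therefore
\begin{align*}
B_w(F,G_j)&=8^{2k+2}\Big[\big(1+\tfrac12\cos4\pi\theta_w\big)H(\one_{I_1},\one_{I_2})(y_w)+H(\one_{I_2},\one_{I_1})(y_w)\Big]\\
&=\tfrac12\,8^{2k+2}\cos(4\pi\theta_w)\,H(\one_{I_1},\one_{I_2})(y_w).
\end{align*}
The last factor is the integral of $\pi\cot\pi t$ over a subinterval of $I_2$ of length at least $\frac1{32}$, so it is bounded below.

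Let $P=B_\eps(F,G)$, where $\eps$ consists of further independent random signs, one for each variable. Then $P$ has degree $2$ in the signs. Consider the coefficient of $\eps_w\omega_j$, where $\eps_w$ is the sign attached to $y_w$. On
\[
S_w=\Omega_w\cap\{|y_w|<\tfrac1{64}\}\cap\{|\cos4\pi\theta_w|\ge\tfrac12\},
\]
it has modulus at least
\[
c\,8^{2k-jn/p_2'}\gtrsim8^{k(1+1/p_2)}\ge8^{k/p}.
\]
Here we used $jn\le k+n$ and $n\le p_2'$. The sets $S_w$ are disjoint, and $\sum_{|w|=k}|S_w|\gtrsim8^{-k}$. Lemma \ref{chaos}, summed over $0\le k<Jn$, gives $\E\|P\|_p^p\gtrsim N$.

On the other hand, Lemma \ref{transfer} gives $\|P\|_p\le C_{p_1,p_2}\|F\|_{p_1}\|G\|_{p_2}$ for each choice of signs. Take expectations of $p$-th powers and use Jensen's inequality. We obtain
\[
C_{p_1,p_2}\gtrsim N^{1/p}J^{-1/p_2}\ge N^{1/p_1}n^{1/p_2}\gtrsim Nn\gtrsim p_1'p_2',
\]
because $N^{1/p_1'}\le N^{1/N}\le2$, and likewise for $n$.\qed

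\section{Weak-type norms and Orlicz spaces}\label{s:cor}

The first consequence of Theorem \ref{main} concerns the blow-up of weak-type bounds near the edge. Upper bounds polynomial in $p_1'$ appear in \cite[Section 8]{DT} and \cite[Theorem 1.3]{AG3}.

\begin{corollary}
For $p_1>1$ sufficiently close to $1$ and all $1<p_2\le\infty$, the norm of $\BHT:L^{p_1}\times L^{p_2}\to L^{p,\infty}$ is at least $c(\log p_1')^2$. This remains true when both inputs are restricted to indicator functions.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $a=\mathrm e^{-p_1'}$. Then $\|\one_{F_1}\|_{p_1}\le\mathrm ea$ and $\|\one_{F_2}\|_{p_2}\le1$. Since $1/p\le2$, the $L^{p,\infty}$ quasinorm of the output is at least $c^3a(\log p_1')^2$.
\end{proof}

The second consequence limits how close to $L^1$ the transform can be defined by its principal value.

\begin{corollary}
Let $\Phi$ be a Young function with $\Phi(t)=o\big(t(\log\log t)^2\big)$ as $t\to\infty$. There are $f_1\in L^\Phi[0,1]$ and $f_2\in L^\infty[0,1]$, extended by zero, such that
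\[
T_\eta(f_1,f_2)(x)=\int_{|t|>\eta}f_1(x-t)f_2(x+t)\frac{\dd t}t
\]
does not converge in measure on $[0,1]$ as $\eta\to0$.
\end{corollary}

\begin{proof}
Suppose that the limit $T(f_1,f_2)$ exists for every such pair. Each $T_\eta$ is continuous into the space of measurable functions on $[0,1]$ with convergence in measure. By the Banach--Steinhaus theorem, $T$ is separately continuous, and hence jointly continuous \cite[Theorems 2.8 and 2.17]{Rud}. On bounded inputs it agrees with $\BHT$.

With the sets of Theorem \ref{main}, put
\[
f_a=\frac{\one_{F_1}}{c\,a(\log\log\frac1a)^2},\qquad g_a=\one_{F_2}.
\]
The assumption on $\Phi$ gives $\int\Phi(Kf_a)\to0$ as $a\to0$, for every fixed $K$. Thus $\beta_a:=\|f_a\|_{L^\Phi}\to0$. The pair $(\beta_a^{-1/2}f_a,\beta_a^{1/2}g_a)$ tends to zero in $L^\Phi\times L^\infty$. Its image under $T$ exceeds $1$ in modulus on a set of measure at least $c$, which is a contradiction.
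\end{proof}

\begin{thebibliography}{99}

\bibitem{AG1} N. J. Alves and L. Grafakos, \emph{The endpoint behavior of the bilinear Hilbert transform}, arXiv:2611.11401.

\bibitem{AG2} N. J. Alves and L. Grafakos, \emph{The bilinear Hilbert transform in the full range of exponents}, arXiv:2612.22828.

\bibitem{AG3} N. J. Alves and L. Grafakos, \emph{Uniform quantitative bounds for the bilinear Hilbert transforms}, arXiv:2612.41709.

\bibitem{AB} I. Assani and Z. Buczolich, \emph{The $(L^1,L^1)$ bilinear Hardy--Littlewood function and Furstenberg averages}, Rev. Mat. Iberoam. \textbf{26} (2010).

\bibitem{BG} D. Bilyk and L. Grafakos, \emph{Distributional estimates for the bilinear Hilbert transform}, J. Geom. Anal. \textbf{16} (2006).

\bibitem{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970).

\bibitem{Bou} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983).

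\bibitem{CYYZ} M. Cao, D. Yang, W. Yuan and Y. Zhao, \emph{The bilinear Hilbert transform in the full H\"older range}, arXiv:2612.20981.

\bibitem{DP} F. Di Plinio, \emph{The critical line for modulation invariant bilinear multipliers}, arXiv:2611.02768.

\bibitem{DT} F. Di Plinio and C. Thiele, \emph{Endpoint bounds for the bilinear Hilbert transform}, arXiv:1403.5978.

\bibitem{Hu} B. Hu, \emph{Weak $L^{2/3}$ bounds for the bilinear Hilbert transform}, arXiv:2611.13598.

\bibitem{Kol} A. Kolmogorov, \emph{Une s\'erie de Fourier--Lebesgue divergente presque partout}, Fund. Math. \textbf{4} (1923).

\bibitem{Lac} M. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. \textbf{151} (2000), 35--57.

\bibitem{LT1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

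\bibitem{LT2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{Lie} V. Lie, \emph{Joint Fourier coefficients and the bilinear Hilbert transform: the LGC method in the purely resonant setting}, arXiv:2612.49518.

\bibitem{Rud} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw--Hill, 1991.

\end{thebibliography}

\end{document}
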